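\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dn}{{\downarrow}}
\newcommand{\upp}{{\uparrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lt}{{\leftarrow}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\ran}{\mathsf{R}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title[Finite equational bases for XPath and lookaround]{Finite equational bases for XPath and for regular expressions with lookaround}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that equivalence of path expressions over finite sibling-ordered trees is axiomatized by finitely many equations, both in Core XPath and in Conditional XPath. We prove the same for regular expressions with lookahead over a finite alphabet, with or without lookbehind.
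\end{abstract}

\maketitle

\section{Introduction}

A navigational query moves through a document and checks conditions on the places that it visits. The conditions are built from queries in turn, since a typical condition asks whether some move is possible. Algebraically, the moves are binary relations under union and composition, and the conditions arise from the domain operation and Boolean connectives, as in Kleene algebra with domain \cite{DMS}. The filters of XPath and the lookahead assertions of regular expressions are both of this kind. Query optimizers and matching engines work by replacing subexpressions with equivalent ones, so it is natural to ask whether a finite list of such replacements accounts for all equivalences.

For XPath the standard setting is Core XPath, the navigational part of XPath~1.0 isolated by Gottlob, Koch and Pichler \cite{GKP}. Benedikt, Fan and Kuper \cite{BFK} axiomatized several fragments without negation. Ten Cate and Marx \cite{tCM} axiomatized the core of XPath~2.0, where intersection and complement of paths are available. The closest earlier work is that of ten Cate, Litak and Marx \cite{tCLM}. They gave finite equational axiomatizations for single-axis fragments of Core XPath and for the node expressions of the full language. For the path expressions of the full language, their system has an additional rule with a side condition: if $A$ and $B$ can reach a node labelled $p$ from the same starting nodes, where $p$ occurs in neither, then $A=B$. This leaves open whether finitely many equations suffice. Our first main result, Theorem~\ref{thm:xpath}, shows that they do. It also covers Marx's Conditional XPath \cite{marx}, the extension that expresses all first-order definable paths.

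For regular expressions the classical answer is negative. Redko \cite{redko} and Conway \cite{conway} showed that there is no finite basis of identities, and this persists over a one-letter alphabet \cite{AFI}. Complete systems use infinitely many equations \cite{krob}, implications \cite{kozen}, or new operations such as residuals \cite{pratt}. Laws for lookahead and lookbehind were collected in \cite{MM,MC}, without a completeness theorem. Nakamura \cite{nakamura} recently captured equivalence of expressions with lookahead by embedding it in a Hilbert calculus for a dynamic logic with two further operators. Our second main result, Theorem~\ref{thm:regex}, gives a finite and purely equational axiomatization in the language of the expressions themselves, and allows lookbehind as well. In particular, once lookahead may be used in intermediate steps, finitely many equations prove every equivalence between ordinary regular expressions over a fixed alphabet. Letters are constants in this theorem; we do not treat the substitution-closed equivalence that is also studied in \cite{nakamura}.

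The common difficulty is that equational logic has no induction rule for paths. It does have an induction principle for conditions, in the form of L\"ob's axiom, which is the basis of the known completeness theorems for modal logics of finite trees \cite{BMR,palm,tCLM}. We first use this principle to prove that every empty path expression is provably zero. We then use conditions to describe the runs of an automaton along a path. This cuts an expression into finitely many pieces, on each of which a fixed equation can take the place of induction.

\section{Basics}

\begin{definition}
Expressions have two sorts. In a model with set of nodes $U$, a \emph{node expression} denotes a subset of $U$, and a \emph{path expression} denotes a binary relation on $U$. All our languages have the following operations.
\begin{description}
\item[Boolean operations] $\vee,\wedge,\neg,\bot,\top$ on node expressions.
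\item[Semiring operations] Union $A+B$, composition $AB$, the empty relation $0$ and the identity $1$.
\item[Test] $[\varphi]=\{(x,x)\mid x\in\varphi\}$.
\item[Domain] $\dm A=\{x\mid (x,y)\in A\text{ for some }y\}$.
\end{description}
We abbreviate $\dm{A[\varphi]}$ to $\dm A\varphi$.
\end{definition}

\begin{definition}
A \emph{tree} is a finite sibling-ordered tree in which each node carries a set of \emph{labels}. Every label is a node expression. The four \emph{directions} are child $\dn$, parent $\upp$, next sibling $\rt$ and previous sibling $\lt$. The converse of a direction $a$ is written $\bar a$. The \emph{axis} $a^\varphi$ relates $x$ to $y$ if $y$ is reached from $x$ by one or more $a$-steps and all nodes strictly in between satisfy $\varphi$. We put
\[
a=a^\bot,\qquad a^+=a^\top,\qquad a^*=1+a^+.
\]
\emph{Conditional XPath} has the four operations $\varphi\mapsto a^\varphi$, while \emph{Core XPath} has only the eight constants $a^\bot$ and $a^\top$.
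\end{definition}

Conditional XPath is often presented with $(a[\varphi])^+$ as the primitive. The two presentations are interdefinable, since $(a[\varphi])^+=a^\varphi[\varphi]$ and $a^\varphi=a+(a[\varphi])^+a$.

\begin{definition}
Fix a finite alphabet $\Sigma$. A \emph{string} $b_1\dots b_n$ is a model with nodes $0,\dots,n$, in which the letter $b$ denotes $\{(i-1,i)\mid b_i=b\}$. \emph{Regular expressions with lookahead} have the letters as constants and the reflexive transitive closure $A^*$ as a further operation. \emph{Regular expressions with lookaround} also have the range $\ran(A)=\{y\mid (x,y)\in A\text{ for some }x\}$.
\end{definition}

The usual positive and negative lookahead assertions are $[\dm A]$ and $[\neg\dm A]$, and the lookbehind assertions are $[\ran(A)]$ and $[\neg\ran(A)]$.

Axioms may contain path variables $X,Y$ and node variables $\varphi,\psi,\chi$, but \emph{expressions} are terms without variables. An equation between expressions is \emph{valid} if it holds in every model. A set of equations \emph{axiomatizes} a language if the equations between expressions derivable from it in equational logic are exactly the valid ones. We write $\vdash$ for derivability, and $\le$ for the order given by $+$ or $\vee$. We write $A\subseteq B$ if the inclusion holds in every model, and call $A$ \emph{empty} if $A\subseteq 0$.

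All our systems contain the set $\Ax^0$, consisting of finite bases for Boolean algebras and for idempotent semirings, and the following familiar laws of tests and domain.
\begin{gather}
[\bot]=0,\qquad [\top]=1,\qquad [\varphi\vee\psi]=[\varphi]+[\psi],\qquad [\varphi\wedge\psi]=[\varphi][\psi]\\
\dm{[\varphi]}=\varphi,\qquad \dm{X+Y}=\dm X\vee\dm Y,\qquad \dm{[\varphi]X}=\varphi\wedge\dm X\label{eq:dom1}\\
\dm{XY}=\dm{X[\dm Y]},\qquad [\dm X]X=X\label{eq:dom2}
\end{gather}
Thus $\vdash A=0$ iff $\vdash\dm A=\bot$. Node expressions modulo derivability form a Boolean algebra. When a finite subalgebra $\BB$ of it has been fixed, we call the atoms of $\BB$ \emph{types} and denote them by $c,d$. In any model, each node satisfies exactly one type.

\begin{claim}\label{cl:zero}
Suppose that a system containing $\Ax^0$ derives all valid equations between node expressions. Then $\vdash A=0$ for every empty $A$. If every pair in $A$, in every model, starts in $\varphi$ and ends in $\psi$, then $\vdash A=[\varphi]A[\psi]$.
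\end{claim}

\begin{proof}
If $A$ is empty then $\dm A=\bot$ is valid, hence derivable. For the second statement, $\vdash A=[\varphi]A[\psi]+[\neg\varphi]A+[\varphi]A[\neg\psi]$, and the last two summands are empty.
\end{proof}

\section{Core and Conditional XPath}\label{sec:xpath}

Let $f=\dn[\neg\dm\lt]$ be the step to the first child, and let $\bar f=[\neg\dm\lt]\upp$ be its converse. We call $f,\bar f,\rt,\lt$ the \emph{moves}; they are partial functions. In the following axioms $a$ ranges over the directions, $g$ over the moves, and $h$ over $\{\rt,\lt\}$.
\begin{gather}
a^\varphi=a+a[\varphi]a^\varphi=a+a^\varphi[\varphi]a\label{eq:unfold}\\
a^\varphi[\varphi]a^\varphi\le a^\varphi\label{eq:trans}\\
\varphi\le\dm{a^*}(\varphi\wedge\neg\dm{a^+}\varphi)\label{eq:lob}\\
[\dm g\varphi]g=g[\varphi],\qquad \bar g[\dm g\varphi]=[\varphi]\bar g\label{eq:fun}\\
\dn=f\,\rt^*,\qquad \dm\rt\le\dm\upp\label{eq:tree}
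\end{gather}
The next four remove detours. Rules of this kind are used for eliminating reverse axes in \cite{OMFB}. Put $\theta_a=\dm{a^{\varphi\wedge\psi}}\chi$ and
$\Theta_a=a^\varphi[\varphi\wedge\theta_a]+[\theta_a]+[\theta_a\wedge\psi]\bar a^\psi$.
\begin{align}
a^\varphi[\chi]\bar a^\psi&=\Theta_a\qquad(a\ne\upp)\label{eq:d1}\\
\upp^\varphi[\chi]\dn^\psi&=\Theta_\upp+(1+\upp^\varphi[\varphi])\,[\dm\upp(\chi\vee(\varphi\wedge\psi\wedge\theta_\upp))]\,(\rt^++\lt^+)(1+[\psi]\dn^\psi)\label{eq:d2}\\
\dn^\varphi[\chi]h^\psi&=\dn^\varphi[\dm{\bar h^\psi}\chi]\label{eq:d3}\\
h^\psi[\chi]\upp^\varphi&=[\dm{h^\psi}\chi]\upp^\varphi\label{eq:d4}
\end{align}
The system $\Ax^{\mathrm{cond}}$ consists of $\Ax^0$, \eqref{eq:unfold}--\eqref{eq:d4} and
\begin{equation}\label{eq:split}
a^\varphi=a^{\varphi\wedge\psi}+a^{\varphi\wedge\psi}[\varphi\wedge\neg\psi]a^\varphi
=a^{\varphi\wedge\psi}+a^\varphi[\varphi\wedge\neg\psi]a^{\varphi\wedge\psi}.
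\end{equation}
The system $\Ax^{\mathrm{core}}$ consists of $\Ax^0$, \eqref{eq:unfold}--\eqref{eq:d4} and
\begin{equation}\label{eq:ind}
[\neg\varphi]a^+[\varphi]\le a^*[\neg\varphi]a[\varphi]a^*.
\end{equation}
In $\Ax^{\mathrm{core}}$, each variable that occurs in an exponent is replaced throughout its axiom by $\bot$ or $\top$, in all possible ways, and the exponents are then evaluated. Both systems are finite.

\begin{theorem}\label{thm:xpath}
Core XPath is axiomatized by $\Ax^{\mathrm{core}}$, and Conditional XPath is axiomatized by $\Ax^{\mathrm{cond}}$.
\end{theorem}

\begin{proof}
Soundness is checked directly. In \eqref{eq:d1} and \eqref{eq:d2}, the three summands of $\Theta_a$ describe a return journey that stops before the starting node, at it, or beyond it. The last summand of \eqref{eq:d2} describes the case where neither endpoint is an ancestor of the other, and its middle test concerns their nearest common ancestor. Axiom \eqref{eq:split} singles out the first, or the last, intermediate node at which $\psi$ fails.

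Completeness for node expressions is Lemma~\ref{lem:node}. For path expressions, Lemma~\ref{lem:geo} reduces the problem to deriving $A\le B$, where $A$ is a geodesic monomial, $B$ is a sum of geodesic monomials, and $A\subseteq B$. This is done in Section~\ref{sec:traces} by means of a covering lemma, which is proved for Core XPath in Section~\ref{sec:core} and for Conditional XPath in Section~\ref{sec:cond}.
\end{proof}

Until the end of Section~\ref{sec:traces} the two languages are treated together.

\subsection{Elementary properties}

A \emph{monomial} is a formal product of tests and axes; the product with no factors is $1$. By distributivity, every path expression is provably a sum of monomials. A node expression is \emph{simple} if it is built from labels using Boolean operations and the operations $\dm{a^\varphi}\chi$. By \eqref{eq:dom1}, \eqref{eq:dom2} and induction, every node expression is provably equal to a simple one.

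We note three consequences of the axioms. L\"ob's axiom \eqref{eq:lob} and $\vdash a\le a^+$ give
\begin{equation}\label{eq:lobrule}
\text{if }\vdash\beta\le\dm a\beta\text{ then }\vdash\beta=\bot.
\end{equation}
Splitting $\upp$ according to $\dm\lt$ and using \eqref{eq:d4} gives
\begin{equation}\label{eq:up}
\vdash\upp=\bar f+\lt\upp.
\end{equation}
Finally, for every move $g$,
\begin{equation}\label{eq:conj}
\vdash[\varphi]g[\psi]=0\quad\text{iff}\quad\vdash[\psi]\bar g[\varphi]=0.
\end{equation}
Indeed, the left side gives $\vdash\varphi\wedge\dm g\psi=\bot$, while $\vdash[\psi]\bar g[\varphi]=\bar g[\dm g\psi\wedge\varphi]$ by \eqref{eq:fun}. The converse is symmetric.

\subsection{Node expressions}\label{sec:node}

Completeness for node expressions is essentially known \cite{BMR,palm,tCLM}. We give a proof for our axioms, because we shall also need its construction.

Let $\Phi$ be a finite set of simple node expressions closed under subexpressions. For $\theta=\dm{a^\varphi}\chi$ in $\Phi$, put $\theta'=\chi\vee(\varphi\wedge\theta)$. Then $\vdash\theta=\dm a\theta'$ by \eqref{eq:unfold}. By \eqref{eq:up} and \eqref{eq:tree} we can express this through moves:
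\begin{equation}\label{eq:local}
\begin{aligned}
&\vdash\theta=\dm a\theta'&&\text{if }a\in\{\rt,\lt\},\\
&\vdash\theta=\dm{\bar f}\theta'\vee\dm\lt\theta&&\text{if }a=\upp,\\
&\vdash\theta=\dm f(\theta'\vee\eta)\text{ and }\vdash\eta=\dm\rt(\theta'\vee\eta)&&\text{if }a=\dn,
\end{aligned}
\end{equation}
where $\eta=\dm{\rt^+}\theta'$. Let $\BB$ be generated by $\Phi$, the four expressions $\dm g$, and all expressions $\dm{\bar f}\theta'$, $\dm\lt\theta$ and $\eta$ that appear in \eqref{eq:local}.

A \emph{typed tree} assigns a type $c(x)$ to every node $x$, and gives $x$ the labels $p\in\Phi$ with $c(x)\le p$. It is \emph{coherent} if the following hold for every node $x$ and move $g$.
\begin{description}
\item[Edge] If $g$ leads from $x$ to $y$, then $\not\vdash[c(x)]g[c(y)]=0$.
\item[End] If $g$ is undefined at $x$, then $c(x)\le\neg\dm g$.
\end{description}
So $g$ is defined at $x$ exactly when $c(x)\le\dm g$. By soundness, assigning to each node of a tree the type that it satisfies gives a coherent typed tree.

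\begin{lemma}\label{lem:truth}
In a coherent tree, a node $x$ satisfies $\theta\in\Phi$ iff $c(x)\le\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:fun}, both $[\dm g\psi]g[\neg\psi]$ and $[\neg\dm g\psi]g[\psi]$ are provably zero. Hence, if $\psi,\dm g\psi\in\BB$, then $c(x)\le\dm g\psi$ iff $g$ leads from $x$ to a node $y$ with $c(y)\le\psi$.

We use induction on $\theta$; the only nontrivial case is $\theta=\dm{a^\varphi}\chi$. Apply the preceding observation to \eqref{eq:local}, with an induction along siblings when $a$ is $\upp$ or $\dn$. We find that $c(x)\le\theta$ iff some $a$-successor $y$ of $x$ has $c(y)\le\chi\vee(\varphi\wedge\theta)$. The truth of $\theta$ obeys the same recursion. Since the tree is finite and $a$ has no cycles, this recursion has only one solution.
\end{proof}

View a tree as a binary tree with edges $f$ and $\rt$. A \emph{piece} is a finite typed binary tree of this kind that satisfies Edge and End, except that nothing is required of $\bar f$ and $\lt$ at its top node.

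Let $g\in\{f,\rt\}$, and suppose that $\not\vdash[c]g[d]=0$. If we attach a piece with top type $d$ as the $g$-successor of a node of type $c$, then all conditions hold at the top of that piece. Indeed, Edge holds for $\bar g$ by \eqref{eq:conj}, and End holds for the other backward move because $d\le\dm{\bar g}$ and $\vdash\dm{\bar f}\wedge\dm\lt=\bot$. We call this operation \emph{grafting}; it discards any piece previously attached at that place.

\begin{lemma}\label{lem:node}
Every type occurs in a coherent tree. Consequently, all valid equations between node expressions are derivable.
\end{lemma}

\begin{proof}
Let $\beta$ be the join of the types that are not at the top of any piece. Suppose that $c\not\le\dm f\beta\vee\dm\rt\beta$. For each $g\in\{f,\rt\}$ with $c\le\dm g$, there is then a type $d\le\neg\beta$ with $\not\vdash[c]g[d]=0$. Grafting the corresponding pieces onto a node of type $c$ shows that $c\le\neg\beta$. Therefore $\vdash\beta\le\dm f\beta\vee\dm\rt\beta$.

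Put $\gamma=\dm\dn\beta$. By \eqref{eq:lob} for $\rt$ we get $\vdash\beta\le\dm{\rt^*}\gamma$. So $\vdash\gamma\le\dm{\dn\rt^*}\gamma\le\dm\dn\gamma$ by \eqref{eq:d3}. By \eqref{eq:lobrule}, $\gamma$ is provably $\bot$, and hence so is $\beta$. Thus every type is at the top of a piece.

Now let $\beta$ be the join of the types that occur in no coherent tree, and let $c\le\beta$. If $c\le\neg\dm{\bar f}\wedge\neg\dm\lt$, then $c\le\neg\dm\rt$ by \eqref{eq:up} and \eqref{eq:tree}. A piece with top type $c$ would then be a coherent tree. So $c\le\dm{\bar g}$ for some $g\in\{f,\rt\}$. If $\not\vdash[c]\bar g[d]=0$ for some type $d\le\neg\beta$, then by \eqref{eq:conj} we could graft a piece with top type $c$ into a coherent tree containing $d$. Hence $c\le\dm{\bar g}\beta$.

This shows $\vdash\beta\le\dm{\bar f}\beta\vee\dm\lt\beta$. By \eqref{eq:lob} and \eqref{eq:d4} we get $\vdash\beta\le\dm{\lt^*\upp}\beta\le\dm\upp\beta$, and so $\vdash\beta=\bot$.

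For the last statement, let $\theta$ be simple with $\not\vdash\theta=\bot$, and choose $\Phi$ containing $\theta$. Some type lies below $\theta$, so $\theta$ is satisfiable by Lemma~\ref{lem:truth}. Apply this to the symmetric difference of the two sides of an equation.
\end{proof}

Claim~\ref{cl:zero} is now available.

\subsection{Eliminating detours}

A sequence of directions is \emph{geodesic} if it consists only of $\upp$, or only of $\dn$, or has the form $\upp\cdots\upp\,h\cdots h\,\dn\cdots\dn$ with at least one occurrence of $h$, for a single $h\in\{\rt,\lt\}$. Equivalently, each pair of consecutive directions has one of the forms $(a,a)$, $(\upp,h)$, $(h,\dn)$. A walk or a monomial is geodesic if its sequence of directions is. From any node of a tree to any node there is exactly one geodesic walk.

\begin{lemma}\label{lem:geo}
Every path expression is provably a sum of geodesic monomials.
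\end{lemma}

\begin{proof}
It suffices to treat the product of a geodesic monomial $G$ and an axis $e$. We use induction on the number of axes in $G$. If the product is not already geodesic, merge the final tests of $G$ to write $G=G'a^\varphi[\chi]$. Exactly one of \eqref{eq:d1}--\eqref{eq:d4} applies to $a^\varphi[\chi]e$.

Consider the summands that result. In each, $G'$ is followed by a test, or by $a^\varphi$ and a test, or by a test and $e$, or by a summand of the last term of \eqref{eq:d2}. The first two kinds are geodesic, and the induction hypothesis applies to the third. In the fourth case $a=\upp$, so all axes of $G'$ have direction $\upp$, and the result is geodesic.
\end{proof}

\subsection{Traces}\label{sec:traces}

Fix a finite algebra $\BB$ of node expressions and a finite set $\EE$ of monomials. Assume that the tests and exponents of these monomials lie in $\BB$, and that $\EE$ is closed under taking contiguous subproducts, including $1$.

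A \emph{trace} with $m$ steps is a sequence $w=c_0a_1c_1\dots a_mc_m$ of types and directions such that no $[c_{i-1}]a_i[c_i]$ is empty. We identify it with the expression $[c_0]a_1[c_1]\cdots a_m[c_m]$. Every walk in a model has a trace. If $v$ ends with the first type of $w$, then $vw$ denotes the trace obtained by joining them at that type.

The trace $w$ \emph{matches} a monomial $e_1\cdots e_k$ if there are $0=i_0\le\dots\le i_k=m$ such that, for each $j$:
\begin{itemize}
\item if $e_j=[\varphi]$, then $i_{j-1}=i_j$ and $c_{i_j}\le\varphi$;
\item if $e_j=a^\varphi$, then $i_{j-1}<i_j$, the steps between these positions have direction $a$, and $c_i\le\varphi$ whenever $i_{j-1}<i<i_j$.
\end{itemize}
For a path expression $P$ we write $P\sqsubseteq w$ if $\vdash P=[c_0]P[c_m]$ and $\vdash P\le E$ for every $E\in\EE$ matched by $w$.

\begin{claim}\label{cl:mult}
If $P\sqsubseteq v$, $Q\sqsubseteq w$ and $vw$ is defined, then $PQ\sqsubseteq vw$. Moreover, $w\sqsubseteq w$ for every trace $w$.
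\end{claim}

\begin{proof}
Let $vw$ match $E\in\EE$, and let $c$ be the type at the junction. If the junction is one of the positions $i_j$, then $E=E_1E_2$ with $\vdash P\le E_1$ and $\vdash Q\le E_2$. Otherwise $E=E_1a^\varphi E_2$, where $c\le\varphi$, $\vdash P\le E_1a^\varphi$ and $\vdash Q\le a^\varphi E_2$. Then $\vdash PQ=P[c]Q\le E$ by \eqref{eq:trans}. The second statement is clear for traces with at most one step, since $\vdash a\le a^\varphi$, and follows in general from the first.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
For every axis $a^\varphi$ with $\varphi\in\BB$, there are expressions $P_1,\dots,P_n$ and traces $w_1,\dots,w_n$ matching $a^\varphi$ such that $\vdash a^\varphi\le P_1+\dots+P_n$ and $P_k\sqsubseteq w_k$ for all $k$.
\end{lemma}

Before proving this, we finish the proof of Theorem~\ref{thm:xpath}. Let $A\subseteq B$, where $A$ is a geodesic monomial and $B$ is a sum of geodesic monomials. We may assume that all their tests and exponents are simple. Choose $\Phi$ containing these, let $\BB$ be as in Section~\ref{sec:node}, and let $\EE$ consist of the contiguous subproducts of the monomials of $B$.

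\begin{claim}\label{cl:real}
Every geodesic trace is the sequence of types and directions of a walk in a coherent tree.
\end{claim}

\begin{proof}
Let $x$ be a node of type $c$ in a coherent tree. Suppose that $[c]\dn[d]$, or equivalently $[d]\upp[c]$, is not empty. Some coherent tree then has a node $x'$ of type $c$ with a child of type $d$. Graft the piece attached to $x'$ by $f$ onto $x$. This gives $x$ a child of type $d$ and changes only the descendants of $x$. Similarly, if $[c]\rt[d]$ is not empty, we can give $x$ a next sibling of type $d$, changing only the later siblings of $x$ and their descendants.

If the trace has horizontal steps, use Lemma~\ref{lem:node} to find a node with the type of the leftmost of the siblings involved, and build the others from left to right. Then build the two vertical parts downwards from the two ends. These ends are distinct siblings, so the constructions do not interfere. If the trace has no horizontal steps, build it downwards from its highest node.
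\end{proof}

Cover every axis of $A$ by Lemma~\ref{lem:cover}, write every test of $A$ as a sum of tests $[c]$, and multiply out. Products in which the types disagree at a junction are provably zero. By Claim~\ref{cl:mult}, $A$ is provably below a finite sum of expressions $P$, each with $P\sqsubseteq w$ for some trace $w$ matching $A$.

Such a $w$ is geodesic. Realize it by a walk from $x$ to $y$ in a coherent tree. By Lemma~\ref{lem:truth}, $(x,y)\in A$, so $(x,y)\in E$ for some monomial $E$ of $B$. The walk witnessing this is geodesic, and is therefore the walk that we built. By Lemma~\ref{lem:truth} again, $w$ matches $E$. Hence $\vdash P\le E\le B$, and summing over $P$ gives $\vdash A\le B$.

It remains to prove Lemma~\ref{lem:cover}. We shall assume that $a\in\{\upp,\rt,\lt\}$, so that $a$ is a partial function. The case $a=\dn$ is the mirror image: reverse all products, and use the node expressions that inspect the ancestors of the last node of a path. This is legitimate because the derivations below use only the semiring and test laws, Claim~\ref{cl:zero}, and \eqref{eq:unfold}, \eqref{eq:trans}, \eqref{eq:split}, \eqref{eq:ind}, all of which are preserved by reversal.

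\subsection{Covering in Core XPath}\label{sec:core}

In this subsection every step of a trace has direction $a$, and for a number $j$ we write $a^j$ for the $j$-fold product. Say that an expression is \emph{covered over $w$} if it is provably below a finite sum of expressions $Q$, each with $Q\sqsubseteq vw$ for some trace $v$.

\begin{claim}\label{cl:core}
If $P\sqsubseteq w$, then $a^*P$ is covered over $w$.
\end{claim}

\begin{proof}
Fix $N$ greater than the number of axes in any member of $\EE$. Let $O(w)$ be the set of members of $\EE$ that begin with the axis $a^+$ and are matched by $w$. This set can only grow when $w$ is extended on the left. Call a trace $v$ \emph{quiet} if $vw$ is defined and $O(vw)=O(w)$. We use induction on $|\EE\setminus O(w)|$. The induction hypothesis gives:
\begin{equation}\label{eq:ih}
\text{if $Q\sqsubseteq vw$ and $v$ is not quiet, then $a^*Q$ is covered over $w$.}
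\end{equation}
Let $\mathcal U$ be the set of traces with $N$ steps that are initial parts of quiet traces. For each $u\in\mathcal U$, choose a quiet trace $v_u$ beginning with $u$. We first show that
\begin{equation}\label{eq:window}
u\,a^*P\sqsubseteq v_uw.
\end{equation}
Suppose that $v_uw$ matches $E\in\EE$. As the trace has at least $N$ steps, $E$ contains $a^+$. Write $E=E_1a^+E_2$ at the first occurrence. Then $E_1$ has $\ell<N$ axes, all equal to $a$, and is matched by the first $\ell$ steps of $u$. So $\vdash u\le E_1a^{N-\ell}$. A final part of $v_uw$ matches $a^+E_2$, so $a^+E_2\in O(v_uw)=O(w)$ and $\vdash P\le a^+E_2$. Hence $\vdash ua^*P\le E_1a^{N-\ell}a^*a^+E_2\le E$, proving \eqref{eq:window}.

By \eqref{eq:unfold}, $\vdash a^*P=\sum_{j<N}a^jP+a^*a^NP$. Each $a^jP$ is provably the sum of the expressions $vP$, where $v$ has $j$ steps and $vw$ is defined, and $vP\sqsubseteq vw$. So we need only cover $a^*vP$ when $v$ has $N$ steps. By \eqref{eq:ih} we may assume that $v$ is quiet. Then $v\in\mathcal U$, and $\vdash v\le[\theta]a^N$ for $\theta=\bigvee_{u\in\mathcal U}\dm u$.

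Axiom \eqref{eq:ind} gives $\vdash a^*[\theta]\le[\theta]a^*+a^*[\neg\theta]a[\theta]a^*$. Therefore
\[
\vdash a^*vP\le Z+a^*[\neg\theta]aZ,\qquad\text{where }Z=[\theta]a^*a^NP.
\]
Since $a$ is a partial function, $[\dm u]u'$ is empty for distinct traces $u,u'$ with $N$ steps. So $\vdash[\dm u]a^N=u$ by Claim~\ref{cl:zero}. As $\vdash a^*a=aa^*$, we obtain $\vdash Z=\sum_{u\in\mathcal U}ua^*P$, and $Z$ is covered by \eqref{eq:window}.

The other summand is the sum of the expressions $a^*[c\wedge\neg\theta]a\,ua^*P$, for types $c$ and $u\in\mathcal U$. By Claim~\ref{cl:zero} we may omit those for which $[c\wedge\neg\theta]au$ is empty. For each remaining one, $v'=c\,a\,v_u$ is a trace. Let $u'$ consist of its first $N$ steps. A node in the domain of $[c\wedge\neg\theta]au$ satisfies $\dm{u'}$ but not $\theta$. Thus $u'\notin\mathcal U$, and $v'$ is not quiet. We have $[c]a\,ua^*P\sqsubseteq v'w$ by \eqref{eq:window} and Claim~\ref{cl:mult}, so \eqref{eq:ih} covers this summand too.
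\end{proof}

The axis $a$ is provably the sum of the one-step traces $w$. This proves Lemma~\ref{lem:cover} for $a$. For $a^+=a^*a$, apply Claim~\ref{cl:core} with $P=w$ to each of these traces; every trace with at least one step matches $a^+$.

\subsection{Covering in Conditional XPath}\label{sec:cond}

We shall list the runs of an automaton by age, a device familiar from determinization constructions such as \cite{safra}. We describe it in enough generality for use in Section~\ref{sec:regex} as well.

Write $xa$ for the $a$-successor of $x$, and call $x,xa,xaa,\dots$ the \emph{ray} of $x$. Let $V$ be a finite set. Suppose that a value $\rho(x,y)\in V$ is assigned whenever $y$ is on the ray of $x$, in such a way that $\rho(x,x)$ is a fixed function of the type of $x$, and, for $y\ne x$, $\rho(x,y)$ is a fixed function of the type of $x$ and $\rho(xa,y)$.

Let $y$ run from the far end of the ray back to $x$, and write down the values $\rho(x,y)$, omitting repetitions. Call this list $L(x)$. The \emph{rank} $r(x,y)$ is the position of $\rho(x,y)$ in $L(x)$.

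We obtain $L(x)$ from $L(xa)$ by updating each entry, appending $\rho(x,x)$, and erasing all but the first occurrence of each value. The update of the $i$th entry of $L(xa)$ thus appears in $L(x)$ at some position $\pi_x(i)\le i$, and
\[
r(x,y)=\pi_x(r(xa,y))\qquad(y\ne x).
\]
If $xa$ or the $i$th entry of $L(xa)$ does not exist, put $\pi_x(i)=i$. We shall need node expressions with the following meanings at $x$, for $1\le j\le i\le|V|$ and $v\in V$:
\begin{equation}\label{eq:ranktests}
\sigma_{ij}\colon\ \pi_x(i)=j;\qquad \iota_i\colon\ r(x,x)=i;\qquad \varepsilon_{iv}\colon\ \text{the $i$th entry of $L(x)$ is }v.
\end{equation}

In the present subsection, $\rho(x,y)$ consists of the types of $x$ and $y$ and the set of members of $\EE$ matched by the trace of the $a$-walk from $x$ to $y$. This has the required form because $\EE$ is closed under subproducts. Matching a fixed monomial is a first-order condition, so the properties in \eqref{eq:ranktests} are first-order properties of the sequence of types on the ray of $x$. Kamp's theorem for finite words \cite{kamp,GPSS} says that every first-order property of nonempty finite words is expressed, at the first position, by a formula built from the letters using Boolean operations and strict until. As $\dm{a^\varphi}\chi$ is strict until along the ray, the expressions \eqref{eq:ranktests} exist.

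For $E\in\EE$, let $\alpha_{i,E}$ be the join of those $\varepsilon_{iv}$ for which the set in $v$ contains $E$. The definition of matching gives two facts.
\begin{enumerate}
\item[(a)] If $E=[\chi]E'$, then $\alpha_{i,E}$ implies $\chi\wedge\alpha_{i,E'}$.
\item[(b)] If $E=a^\chi E'$ and $x$ satisfies $\sigma_{ij}\wedge\alpha_{j,E}$, then $xa$ exists and satisfies $\alpha_{i,E'}\vee(\chi\wedge\alpha_{i,E})$.
\end{enumerate}
For (b), note that $L(xa)$ must have an $i$th entry. Otherwise $j=i$, and the $i$th entry of $L(x)$ could only be $\rho(x,x)$, whose set does not contain $E$.

Call $P$ \emph{good at $i$} if $P\subseteq a^*$, all pairs in $P$ have rank $i$, and $\vdash[\alpha_{i,E}]P\le E$ for every $E\in\EE$. Goodness at $i$ passes to provably smaller expressions. The test $[\iota_i]$ is good at $i$, because a monomial matched by a trace without steps is a product of tests.

\begin{claim}\label{cl:good}
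Let $P$ be good at $i$.
\begin{enumerate}
\item $[\sigma_{ij}]aP$ is good at $j$.
\item If $\tau$ implies $\sigma_{ii}$, then $P+[\tau]a^\tau P$ is good at $i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P'$ be the expression in question, and put $j=i$ in the second case. All pairs in $P'$ have rank $j$. We show $\vdash[\alpha_{j,E}]P'\le E$ by induction on the length of $E$. If $E$ begins with a test, use (a) and the induction hypothesis. If $E$ is $1$, or begins with an axis in another direction, then $[\alpha_{j,E}][\sigma_{ij}]aP$ and $[\alpha_{i,E}][\tau]a^\tau P$ are empty, and Claim~\ref{cl:zero} applies.

So let $E=a^\chi E'$. Write $\alpha=\alpha_{i,E}$, $\alpha'=\alpha_{i,E'}$ and $\gamma=\alpha'\vee(\chi\wedge\alpha)$. Since $P$ is good, \eqref{eq:trans} gives
\begin{equation}\label{eq:gamma}
\vdash a^\chi[\gamma]P\le a^\chi E'+a^\chi[\chi]a^\chi E'\le E.
\end{equation}
By (b) and Claim~\ref{cl:zero}, $\vdash[\alpha_{j,E}\wedge\sigma_{ij}]a\le a[\gamma]\le a^\chi[\gamma]$. This proves the first statement.

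For the second, put $S=[\alpha\wedge\tau]a^{\tau\wedge\neg\alpha'}$. Repeated use of (b) shows that on any walk in $S$ all intermediate nodes satisfy $\chi\wedge\alpha$, and the last node satisfies $\gamma$. Split the axis of $S$ by \eqref{eq:split} according to $\chi$. The summand in which $\chi$ fails is empty, and the other is provably below $a^\chi$, again by \eqref{eq:split}. So $\vdash S\le a^\chi[\gamma]$ by Claim~\ref{cl:zero}. Splitting $a^\tau$ at the first intermediate node satisfying $\alpha'$ now gives
\[
\vdash[\alpha]P'=[\alpha]P+SP+S[\alpha'][\tau]a^\tau P\le[\alpha]P+a^\chi[\gamma]P+a^\chi[\alpha']P'.
\]
The three summands are provably below $E$ by the goodness of $P$, by \eqref{eq:gamma}, and by the induction hypothesis for $E'$, respectively.
\end{proof}

\begin{claim}\label{cl:goodsum}
If $P$ is good at $i$, then $a^\varphi P$ is provably a sum of good expressions.
\end{claim}

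\begin{proof}
We use induction on $i$. Put $\tau=\varphi\wedge\sigma_{ii}$ and $P'=P+[\tau]a^\tau P$. Then $P'$ is good at $i$, and $\vdash a^\tau P=aP'$. By the second form of \eqref{eq:split},
\[
\vdash a^\varphi P=aP'+a^\varphi[\varphi\wedge\neg\sigma_{ii}]aP'
=\sum_{j\le i}[\sigma_{ij}]aP'+\sum_{j<i}a^\varphi[\varphi\wedge\sigma_{ij}]aP'.
\]
By Claim~\ref{cl:good}, $[\sigma_{ij}]aP'$ and $[\varphi\wedge\sigma_{ij}]aP'$ are good at $j$. The induction hypothesis therefore applies to each term of the second sum.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $A$ be a monomial whose axes all have direction $a$. Then $A$ is provably a finite sum of expressions $Q$ with the following property: in some model, $Q$ contains a pair $(x,y)$ such that $Q\sqsubseteq w$, where $w$ is the trace of the $a$-walk from $x$ to $y$.
\end{lemma}

\begin{proof}
Start from $\vdash1=\sum_i[\iota_i]$ and multiply on the left by the factors of $A$, one at a time. By Claim~\ref{cl:goodsum}, $A$ is provably a sum of good expressions. If $P$ is good at $i$, then $\vdash P=\sum_v[\varepsilon_{iv}]P$ by Claim~\ref{cl:zero}, and we may omit the empty summands.

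Let $Q=[\varepsilon_{iv}]P$ be a remaining summand, and let $w$ be the trace belonging to one of its pairs. Every pair in $Q$ has value $v$. So, by Claim~\ref{cl:zero}, $Q$ provably starts and ends with the same types as $w$. If $w$ matches $E\in\EE$, then $\varepsilon_{iv}\le\alpha_{i,E}$, and hence $\vdash Q\le E$.
\end{proof}

Taking $A=a^\varphi$ gives Lemma~\ref{lem:cover} for Conditional XPath. The proof of Theorem~\ref{thm:xpath} is complete.

\section{Regular expressions with lookaround}\label{sec:regex}

We now work over strings. Put $a=\sum_{b\in\Sigma}b$ and $a^\varphi=a([\varphi]a)^*$. A \emph{monomial} is now a product of tests and axes $a^\varphi$; its tests and exponents may contain arbitrary stars. Let $\Ax^{\mathrm{ahead}}$ consist of $\Ax^0$, the axioms \eqref{eq:unfold}, \eqref{eq:trans}, \eqref{eq:lob} and \eqref{eq:split} for this $a$, and
\begin{gather}
(X+Y)^*=X^*(YX^*)^*,\qquad (XY)^*=1+X(YX)^*Y,\qquad [\varphi]^*=1\label{eq:conway}\\
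b=[\dm b]a,\qquad \dm b\wedge\dm{b'}=\bot\qquad(b,b'\in\Sigma,\ b\ne b')\label{eq:letters}\\
[\dm a\varphi]a=a[\varphi].\label{eq:sfun}
\end{gather}
We obtain $\Ax^{\mathrm{around}}$ by adding the mirror images of \eqref{eq:dom1}, \eqref{eq:dom2}, \eqref{eq:lob} and \eqref{eq:sfun}, in which products are reversed and domain is replaced by range. For example, the mirror image of \eqref{eq:sfun} is $a[\ran([\varphi]a)]=[\varphi]a$.

\begin{theorem}\label{thm:regex}
Regular expressions with lookahead over $\Sigma$ are axiomatized by $\Ax^{\mathrm{ahead}}$, and regular expressions with lookaround are axiomatized by $\Ax^{\mathrm{around}}$.
\end{theorem}

\begin{proof}
The axioms are clearly sound, and node expressions are dealt with in Lemma~\ref{lem:snode}. Suppose that $A\subseteq B$. Lemmas~\ref{lem:upper} and \ref{lem:lower} provide sums of monomials $F$ and $G$ with
\[
\vdash A\le F,\qquad F\subseteq A\subseteq B\subseteq G,\qquad \vdash G\le B.
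\]
By Lemma~\ref{lem:mono}, $\vdash F\le G$. Hence $\vdash A\le B$.
\end{proof}

We prove these lemmas for both languages at once.

\subsection{Matrices and node expressions}

The first two equations of \eqref{eq:conway} say that path expressions modulo derivability form a \emph{Conway semiring}. In such a semiring $X^*=1+XX^*=1+X^*X$ and
\begin{equation}\label{eq:denest}
(X+Y)^*=(X^*Y)^*X^*=X^*+(X+Y)^*YX^*.
\end{equation}
In particular, star is monotone. Expanding $(1+X)^*=(X+1)^*$ and using $1^*=1$ gives $X^*=X^*X^{**}$, whence $X^{**}=X^*=X^*X^*$.

We use two standard facts; see \cite{conway} and \cite{BEK}. First, the square matrices over a Conway semiring form a Conway semiring under the usual block formula for star, and every diagonal entry of a starred matrix has the form $Z^*$. The identities just listed therefore hold for matrices too. Second, Kleene's theorem holds in the following form. If $S_0$ is a Conway subsemiring, then every element generated from $S_0$ and a set $\Sigma$ equals $IM^*J$. Here $I$ is a row and $J$ is a column over $S_0$, and the entries of the square matrix $M$ are sums of products $sb$ with $s\in S_0$ and $b\in\Sigma$.

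Take $S_0$ to consist of Boolean combinations of the tests of a path expression $A$, and use \eqref{eq:letters}. We obtain
\begin{equation}\label{eq:kleene}
\vdash A=IM^*J,\qquad I_p=[\nu_p],\quad M_{pq}=[\tau_{pq}]a,\quad J_q=[\omega_q],
\end{equation}
where $\nu_p,\tau_{pq},\omega_q$ are Boolean combinations of the expressions $\dm b$ and of node expressions occurring in $A$.

\begin{lemma}\label{lem:snode}
All valid equations between node expressions are derivable.
\end{lemma}

\begin{proof}
Let $\Phi$ be a finite set of node expressions closed under node subexpressions. For each $\dm A\in\Phi$, use \eqref{eq:kleene} and put $\theta_p=\dm{(M^*J)_p}$. Then
\begin{equation}\label{eq:rec}
\vdash\dm A=\bigvee_p(\nu_p\wedge\theta_p),\qquad
\vdash\theta_p=\omega_p\vee\bigvee_q(\tau_{pq}\wedge\dm a\theta_q).
\end{equation}
For each $\ran(A)\in\Phi$, put $\eta_q=\ran((IM^*)_q)$. Then
\begin{equation}\label{eq:rec2}
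\vdash\ran(A)=\bigvee_q(\eta_q\wedge\omega_q),\qquad
\vdash\eta_q=\nu_q\vee\bigvee_p\ran([\eta_p\wedge\tau_{pq}]a).
\end{equation}
Let $\BB$ be generated by $\Phi$, the expressions $\dm b$, all $\theta_p$ and $\dm a\theta_p$, and, in the presence of range, $\ran(a)$ and all $\eta_q$ and $\ran([\eta_p\wedge\tau_{pq}]a)$.

Call a sequence of types $c_0,\dots,c_n$ \emph{coherent} if no $[c_{i-1}]a[c_i]$ is provably zero, $c_n\le\neg\dm a$, and, in the presence of range, $c_0\le\neg\ran(a)$. By \eqref{eq:letters}, for each $i\ge1$ there is a unique letter $b_i$ with $c_{i-1}\le\dm{b_i}$.

In the string $b_1\dots b_n$, node $i$ satisfies $\theta\in\Phi$ iff $c_i\le\theta$. To see this, argue as in Lemma~\ref{lem:truth}. Whenever $\psi,\dm a\psi\in\BB$, axiom \eqref{eq:sfun} shows that $c_i\le\dm a\psi$ iff $i<n$ and $c_{i+1}\le\psi$. The mirror statement holds for range. Now use induction on $\theta$, noting that \eqref{eq:rec} determines the $\theta_p$ from right to left and \eqref{eq:rec2} determines the $\eta_q$ from left to right.

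Let $\beta$ be the join of the types that cannot be continued to the right, through steps not provably zero, to a type below $\neg\dm a$. Each type $c\le\beta$ has $c\le\dm a$ and $\vdash[c]a[\neg\beta]=0$. So $\vdash\beta\le\dm a\beta$, and $\vdash\beta=\bot$ by \eqref{eq:lobrule}. In the presence of range, the mirror argument continues every type to the left. Thus every type occurs in a coherent sequence, and we conclude as in Lemma~\ref{lem:node}.
\end{proof}

\begin{lemma}\label{lem:mono}
If $F$ and $G$ are sums of monomials and $F\subseteq G$, then $\vdash F\le G$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:pieces} uses only $\Ax^0$, \eqref{eq:unfold}, \eqref{eq:trans}, \eqref{eq:split}, completeness for node expressions, and the fact that $a$ is a partial function without cycles on a finite set. So it applies to strings. Let $\BB$ be generated by the tests and exponents of $G$, and let $\EE$ consist of the contiguous subproducts of its monomials. The lemma writes $F$ as a sum of expressions $Q$, with $Q\sqsubseteq w$ for the trace $w$ of some pair in $Q$. That pair lies in $G$, so $w$ matches a monomial of $G$, and $\vdash Q\le G$.
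\end{proof}

We shall also use the following observation. Given $\BB$, every regular property of the sequence of types on the ray of $x$ is expressed at $x$ by a node expression. Indeed, it is a join of expressions $\dm{C_c}(c\wedge\neg\dm a)$, where $c$ is a type and $C_c$ is an ordinary regular expression in the steps $[d]a$.

\subsection{Approximation from above}

\begin{lemma}\label{lem:upper}
For every path expression $A$ there is a sum of monomials $F$ with $\vdash A\le F$ and $F\subseteq A$.
\end{lemma}

\begin{proof}
Write $A$ as in \eqref{eq:kleene}, and let $\BB$ be generated by the tests in that form. For $x\le y$, let $\rho(x,y)$ consist of the type of $x$ and the set of $p$ with $(x,y)\in(M^*J)_p$. This has the form required in Section~\ref{sec:cond}. It also determines whether $(x,y)\in A$; call a value \emph{accepting} if it records that this is so. The lists $L(x)$ are computed by a finite automaton reading types from right to left. Hence the expressions \eqref{eq:ranktests} exist by the observation above.

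For $j\le i$, define sums of monomials $T_{ij}$ recursively by
\[
T_{ii}=1+[\sigma_{ii}]a^{\sigma_{ii}},\qquad
T_{ij}=\sum_{j\le k<i}T_{kj}[\sigma_{ik}]a\,T_{ii}\quad(j<i).
\]
Then $T_{ij}$ consists of the pairs $x\le y$ with $\pi_x(\pi_{x+1}(\cdots\pi_{y-1}(i)\cdots))=j$. So $\vdash[\sigma_{ij}]a\le T_{ij}$ and $\vdash T_{kj}T_{ik}\le T_{ij}$ by Lemma~\ref{lem:mono}. Also $\vdash T_{ii}=([\sigma_{ii}]a)^*$, so $\vdash T_{ii}^*=T_{ii}$.

We claim that for every path expression $C$ and every $i$ there are expressions $C_{ij}$ with
\[
\vdash C=\sum_{j\le i}C_{ij}\qquad\text{and}\qquad\vdash C_{ij}\le T_{ij}.
\]
We use induction on $C$. If $C$ is a test, $0$ or $1$, take $C_{ii}=C$ and the other components zero. For a letter take $b_{ij}=[\sigma_{ij}]b$. Sums are treated componentwise, and for products take $(CD)_{ij}=\sum_{j\le k\le i}C_{kj}D_{ik}$.

For $C^*$ use a further induction on $i$. By \eqref{eq:denest},
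\[
\vdash C^*=(C_{ii})^*+\sum_{k<i}C^*\,C_{ik}\,(C_{ii})^*.
\]
Take $(C^*)_{ii}=(C_{ii})^*$ and $(C^*)_{ij}=\sum_{j\le k<i}(C^*)_{kj}C_{ik}(C_{ii})^*$ for $j<i$. The required bounds follow from $\vdash(C_{ii})^*\le T_{ii}^*=T_{ii}$. This proves the claim.

Every pair in $T_{ij}[\iota_i]$ has rank $j$, so every pair in $[\varepsilon_{jv}]T_{ij}[\iota_i]$ has value $v$. By the claim and Claim~\ref{cl:zero},
\[
\vdash A=\sum_{i,j,v}[\varepsilon_{jv}]A_{ij}[\iota_i].
\]
The summands with non-accepting $v$ are empty, hence provably zero. We may therefore take $F$ to be the sum of the $[\varepsilon_{jv}]T_{ij}[\iota_i]$ with $v$ accepting.
\end{proof}

\subsection{Approximation from below}

We use Colcombet's deterministic version \cite{colcombet} of Simon's factorization theorem \cite{simon}, stated here with left and right interchanged.

\begin{theorem}[Colcombet]\label{thm:col}
Let $\mu$ map a finite alphabet into a finite monoid. There are a number $H$ and a deterministic finite automaton that, reading any word $c_0\dots c_{n-1}$ from right to left, assigns to each position $0,\dots,n$ a \emph{level} in $\{1,\dots,H\}$ with the following property. Write $\mu(x,y)=\mu(c_x)\cdots\mu(c_{y-1})$. If $x<y$ and $x'<y'$ are positions of the same level, and no position between any two of them has a higher level, then $\mu(x',y')\mu(x,y)=\mu(x,y)$.
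\end{theorem}

\begin{lemma}\label{lem:lower}
For every path expression $B$ there is a sum of monomials $G$ with $\vdash G\le B$ and $B\subseteq G$.
\end{lemma}

\begin{proof}
Write $\vdash B=IWJ$ with $W=M^*$ as in \eqref{eq:kleene}, and let $\BB$ be generated by the $\tau_{pq}$. For a type $c$, let $\mu(c)=\{(p,q)\mid c\le\tau_{pq}\}$, an element of the finite monoid of binary relations on the index set of $M$. Then $(x,y)\in W_{pq}$ iff $x\le y$ and $(p,q)\in\mu(x,y)$, where $\mu(x,x)$ is the identity. The facts about matrices give
\[
\vdash1\le W_{pp},\qquad\vdash M_{pq}\le W_{pq},\qquad\vdash W_{pq}W_{qr}\le W_{pr},\qquad\vdash(W_{pp})^*=W_{pp}.
\]

Say that $P$ \emph{realizes} a relation $m$ if $\vdash P\le W_{pq}$ for all $(p,q)\in m$. Thus $1$ realizes the identity and $[c]a$ realizes $\mu(c)$. The expressions realizing $m$ are closed under sums and under passing to provably smaller expressions. If $P$ and $P'$ realize $m$ and $m'$, then $PP'$ realizes $mm'$.

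If $P$ realizes an idempotent $m$, then so does $PP^*$. Indeed, a pair $(p,q)\in m$ lies in every positive power of $m$, so the pigeonhole principle gives $r$ with $(p,r),(r,r),(r,q)\in m$. Then
\[
\vdash PP^*=P+PP^*P\le W_{pq}+W_{pr}W_{rr}W_{rq}\le W_{pq}.
\]

Call a set $\Lambda$ of relations a \emph{band} if $ts=s$ for all $s,t\in\Lambda$. Suppose that $P_s$ realizes $s$ for each $s$ in a band $\Lambda$. Then
\begin{equation}\label{eq:band}
\Bigl(\sum_{t\in\Lambda'}P_t\Bigr)^*P_s\quad\text{realizes }s,\qquad\text{for all }\Lambda'\subseteq\Lambda\text{ and }s\in\Lambda.
\end{equation}
This is trivial for $\Lambda'=\emptyset$. For the induction step, choose $t\in\Lambda'$ and let $S$ be the sum over $\Lambda'\setminus\{t\}$. By \eqref{eq:denest},
\[
\vdash(S+P_t)^*P_s=S^*P_s+(S^*P_t)(S^*P_t)^*\,S^*P_s.
\]
By the induction hypothesis, $S^*P_s$ realizes $s$ and $S^*P_t$ realizes the idempotent $t$. So the two summands realize $s$ and $ts=s$.

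Assign levels to nodes by applying Theorem~\ref{thm:col} to the sequence of types. For $1\le\ell\le H+1$ and each relation $m$, we construct a sum of monomials $G_{\ell,m}$ with two properties:
\begin{itemize}
\item it realizes $m$;
\item it contains every pair $x\le y$ such that $\mu(x,y)=m$ and all nodes strictly between $x$ and $y$ have level less than $\ell$.
\end{itemize}
For $\ell=1$, take the sum of the $[c]a$ with $\mu(c)=m$, together with $1$ if $m$ is the identity.

Suppose that the $G_{\ell,m}$ have been constructed, where $\ell\le H$. Let $\lambda$ express that a node has level $\ell$, and let $\lambda'$ express that it has a lower level. Let $\kappa_s$ hold at $x$ if $x$ has level $\ell$, the next node $z>x$ of level at least $\ell$ exists and has level $\ell$, and $\mu(x,z)=s$. These are regular properties of the ray of $x$, so the node expressions exist. The monomial
\[
P_s=[\kappa_s]a^{\lambda'}[\lambda]
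\]
satisfies $P_s\subseteq G_{\ell,s}$. By Lemma~\ref{lem:mono} this inclusion is derivable, so $P_s$ realizes $s$.

Given a band $\Lambda$, put $\kappa=\bigvee_{t\in\Lambda}\kappa_t$, $X=[\lambda']a$ and $Y=[\kappa]a$. Then $\vdash\sum_{t\in\Lambda}P_t=YX^*[\lambda]$ and $\vdash[\lambda]Y=Y$. By \eqref{eq:conway},
\[
\vdash(YX^*[\lambda])^*=1+YX^*(YX^*)^*[\lambda]=1+Y(X+Y)^*[\lambda]=1+[\kappa]a^{\kappa\vee\lambda'}[\lambda].
\]
For $s\in\Lambda$, the expression $(\sum_{t\in\Lambda}P_t)^*P_s$ is therefore provably equal to a sum of two monomials. Call this sum $K_{\Lambda,s}$. It realizes $s$ by \eqref{eq:band}. Define
\[
G_{\ell+1,m}=G_{\ell,m}+\sum_{m'm''=m}G_{\ell,m'}G_{\ell,m''}+\sum_{m'sm''=m}G_{\ell,m'}K_{\Lambda,s}G_{\ell,m''},
\]
where the last sum also ranges over all bands $\Lambda$ containing $s$. This expression realizes $m$.

For the second property, let $\mu(x,y)=m$, and suppose that all nodes strictly between $x$ and $y$ have level at most $\ell$. Let $z_1<\dots<z_k$ be those of level $\ell$. If $k=0$ or $k=1$, then $(x,y)$ lies in the first or the second term, respectively. If $k\ge2$, the relations $\mu(z_i,z_{i+1})$ form a band $\Lambda$ by Theorem~\ref{thm:col}. For $s=\mu(z_{k-1},z_k)$ we have $\mu(z_1,z_k)=s$ and $(z_1,z_k)\in K_{\Lambda,s}$. So $(x,y)$ lies in the third term. This completes the construction.

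Finally, let $G$ be the sum of the $[\nu_p]G_{H+1,m}[\omega_q]$ over all $m$ and all $(p,q)\in m$. The first property gives $\vdash G\le IWJ=B$, and the second gives $B\subseteq G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:regex}.

\section{Conclusion and open problems}

In all four languages considered here, equivalent expressions can be rewritten into each other using a fixed finite list of equations. For Core XPath, this shows that the fresh-label rule of \cite{tCLM} can be replaced by finitely many axioms. Theorem~\ref{thm:xpath} also holds when each node carries exactly one label from a fixed finite set: add the equations saying that the labels partition $\top$, and include all labels in $\Phi$. Theorem~\ref{thm:regex} also decides by derivation whether two expressions accept the same strings, since one can append the test $[\neg\dm a]$ to both and, in the presence of range, prefix the test $[\neg\ran(a)]$.

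Our treatment of star depends on having a single direction of travel. Regular XPath allows the star of an arbitrary path expression on trees, and so allows walks that change direction an unbounded number of times. Lemma~\ref{lem:geo} does not remove such detours, and we do not know the answer to the following.

\begin{question}
Is Regular XPath over finite sibling-ordered trees axiomatized by finitely many equations?
\end{question}

\end{document}
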